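\documentclass[aps,pra,twocolumn,10pt,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Interaction-independent bounds on electromagnetically induced transparency and slow light in quantum degenerate atomic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the electromagnetically induced transparency (EIT) spectrum of a quantum gas with all initial- and final-state interactions retained, and bound it without approximating the many-body problem. For a Bose gas with state-independent interactions on a broad optical line, the relative absorption at two-photon resonance never exceeds $\epsilon=E_r(2T+\sqrt{4T^2+\gamma^2})/(2\gamma^2)$, where $E_r$ is the Raman recoil energy, $T$ the temperature and $\gamma$ the EIT linewidth. The slow light delay is within a fraction $3\epsilon$ of its classical value. These results hold for any interaction strength, trap, dimension and atom number, on both sides of the condensation temperature, and the absorption bound is optimal at low and at high temperature. They show that the broadening previously attributed to quantum depletion is cancelled at small recoil. We extend the absorption bound to state-dependent interactions and to narrow lines, and prove that strong repulsion restores EIT in a one-dimensional Fermi sea. We further go beyond the weak probe limit and bound the decay of stored light of any amplitude.
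\end{abstract}
\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) allows a resonant probe to cross an otherwise opaque medium at a very small group velocity \cite{Lukin,Fleischhauer}. It has been used to slow and to store light in Bose-Einstein condensates (BEC) and in Mott insulators \cite{Hau,Zhang,Schnorrberger}. The effect relies on a ground state coherence which carries the difference of the two photon momenta, and it is therefore sensitive to atomic motion.

The motion in a degenerate gas was included by Jen, Xiong, Yu and Wang \cite{Jen}, who averaged the single-atom susceptibility over the momentum distribution. They found that a Fermi sea can destroy EIT at zero temperature, and that quantum depletion broadens the spectrum of an interacting BEC. Jen and Wang later expressed the spectrum of a strongly correlated gas through its single-particle Green's function \cite{JenWang,JenWang2}. In these works the transferred atom feels the others only through a mean field shift. The theory of polaron-polaritons includes this final-state interaction in a Fr\"ohlich model or in the ladder approximation, for a weakly interacting BEC at zero temperature \cite{Grusdt,Camacho,Nielsen}. Neither approach is controlled when the initial- and final-state interactions are strong and nearly equal. Exact statements are known when they are equal and there is no recoil, since spin rotation symmetry then protects the coherence \cite{Oktel}. Recoil removes this protection. Interactions can still reduce Doppler dephasing in particular regimes \cite{Dicke,Deutsch,Niu}, but we know of no result which controls EIT at finite recoil for arbitrary interaction strength and temperature.

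In this paper we obtain such a result. We show that zero-point motion, however large, cannot Doppler broaden the EIT line of a Bose gas with state-independent interactions by more than an amount of the order of the recoil energy. The absorption, the delay and the whole line shape obey explicit bounds which contain only the recoil energy, the temperature and the EIT linewidth [Eqs.~(\ref{main}) and (\ref{shape})]. State dependence of the interactions enters through one further energy. For fermions at zero temperature the same energy measures the distance from saturated ferromagnetism, so that strong repulsion can restore the transparency. Our derivation combines three known ideas: the recoil sum rule \cite{Lipkin,Kunimi}, the positivity of the bosonic path integral that underlies diamagnetism and ferromagnetism of bosons \cite{Simon,Suto,Lieb}, and the use of an exponential average to constrain a distribution of energy transfers \cite{Jarzynski}.

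We recall the classical and noninteracting theories in Sec.~II. In Sec.~III we derive the susceptibility of the interacting gas and give the results for bosons and fermions. Section IV treats stored light of arbitrary amplitude, and Sec.~V concludes.

\section{Classical and noninteracting theories on EIT}

We set $\hbar=k_B=1$ and $\beta=1/T$. The probe couples $|a\rangle$ to $|e\rangle$ with Rabi frequency $\Omega_1$, wave vector $\kk_1$ and detuning $\Delta_1$. The control field couples $|b\rangle$ to $|e\rangle$ with $\Omega_2$, $\kk_2$ and $\Delta_2$. The amplitude of $|e\rangle$ decays at the rate $\Gamma$. We define
\begin{equation}
\delta=\Delta_1-\Delta_2,\quad \q=\kk_1-\kk_2,\quad E_r=\frac{q^2}{2m},\quad\gamma=\frac{\Omega_2^2}{\Gamma}.
\end{equation}
It is convenient to normalize the susceptibility as $\tilde\chi=\Gamma\chi/(\rho d_{ae}^2)$, with the density $\rho$ and the dipole matrix element $d_{ae}$. Frozen atoms have $\tilde\chi=\Gamma\delta/[\Omega_2^2-(\Delta_1+i\Gamma)\delta]$ \cite{Lukin}. For a broad line, $\Gamma\gg|\Delta_1|$, this becomes
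\begin{equation}
\tilde\chi_{cl}(\delta)=\frac{\delta}{\gamma-i\delta}=i-\frac{i\gamma}{\gamma-i\delta}.\label{classical}
\end{equation}
The absorption and the delay are described by
\begin{equation}
A=\operatorname{Im}\tilde\chi,\qquad D=\gamma\,\partial_\delta\operatorname{Re}\tilde\chi .
\end{equation}
Here $A=1$ is the absorption of a resonant two-level medium. The group velocity is $v_g=c/(1+DN|g|^2/\Omega_2^2)$, where $N$ is the atom number and $g$ is the atom-field coupling constant. The classical theory gives $A=0$ and $D=1$ at $\delta=0$.

A free atom of momentum $\p$ has its Raman resonance at $\omega=E_r+\q\cdot\p/m$. For a broad line, the theory of Ref.~\cite{Jen} averages $\tilde\chi_{cl}(\delta-\omega)$ over the momentum distribution. The resulting Doppler variance is $4E_rK$, where $K$ is the kinetic energy per atom along $\q$. Since $K$ grows with the correlations, and diverges for zero-range interactions in three dimensions, one would expect a strongly interacting gas to be a poor EIT medium at small $\gamma$. We shall see that this is not so for bosons.

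\section{Interacting quantum degenerate gases at finite temperature}

Initially all atoms are in $|a\rangle$, with the Hamiltonian
\begin{equation}
H_a=\sum_{j=1}^N\frac{\p_j^2}{2m}+V(\rr_1,\dots,\rr_N).\label{Ha}
\end{equation}
The real symmetric function $V$ contains the trap, any optical lattice and all interactions. We take it to be bounded below and locally integrable outside possible hard cores. Repulsive contact interactions in one dimension are also allowed. The gas is confined by a trap, by walls, or by a periodic box commensurate with $\kk_{1,2}$, so that the partition function $Z$ is finite. An eigenstate $\Psi_n$ of energy $E_n$ has the probability $w_n=e^{-\beta E_n}/Z$, and $\langle\cdots\rangle$ denotes this average.

To first order in $\Omega_1$ at most one atom leaves $|a\rangle$. We give it the label 1, so that the wave function is symmetric (bosons) or antisymmetric (fermions) in the other labels. In this representation the operator $\sum_je^{i\kk_1\cdot\rr_j}|e\rangle\langle a|_j$ maps $\Psi_n$ to $\sqrt N e^{i\kk_1\cdot\rr_1}\Psi_n$. When atom 1 is in $|b\rangle$ the Hamiltonian is
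\begin{equation}
H_b=H_a+\cU(\rr_1;\rr_2,\dots,\rr_N).
\end{equation}
We assume that $V+\cU$ satisfies the same conditions as $V$, apart from the symmetry in atom 1, and that $\langle|\cU|\rangle$ is finite. State-independent interactions and traps have $\cU=0$. When atom 1 is in $|e\rangle$ the Hamiltonian $H_e$ may be any self-adjoint operator. As in Ref.~\cite{Jen}, the fields are classical and the atoms decay independently. We also allow a decay rate $\eta$ of the ground state coherence.

In the rotating wave approximation, the steady state amplitudes driven from $\Psi_n$ obey
\begin{align}
&(\Delta_1+i\Gamma+E_n-H_e)\psi_e+\Omega_2e^{i\kk_2\cdot\rr_1}\psi_b\nonumber\\
&\hspace{3.2cm}=-\sqrt N\,\Omega_1e^{i\kk_1\cdot\rr_1}\Psi_n,\nonumber\\
&(\delta+i\eta+E_n-H_b)\psi_b+\Omega_2e^{-i\kk_2\cdot\rr_1}\psi_e=0 .
\end{align}
The susceptibility is the thermal average of $\rho d_{ae}^2\langle e^{i\kk_1\cdot\rr_1}\Psi_n|\psi_e\rangle/(\sqrt N\Omega_1)$. In a trap, $\tilde\chi$ is the corresponding forward scattering amplitude per atom. Eliminating $\psi_b$, we obtain
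\begin{align}
\tilde\chi&=-\Gamma\sum_nw_n\langle\phi_n|G_n|\phi_n\rangle,\nonumber\\
G_n^{-1}&=\Delta_1+i\Gamma-M_n-\frac{\Omega_2^2}{\delta+i\eta-L_n},\label{exact}
\end{align}
where $\phi_n=e^{i\q\cdot\rr_1}\Psi_n$, $L_n=H_b-E_n$, and $M_n=e^{-i\kk_2\cdot\rr_1}H_ee^{i\kk_2\cdot\rr_1}-E_n$. No approximation has been made in the interactions. For $\eta\to0$ and $V=\cU=0$, with $H_e=H_a$, this is the noninteracting result of Ref.~\cite{Jen}.

We now relate Eq.~(\ref{exact}) to the Raman spectrum. This is the probability distribution $\nu$ of the energy transfer $\omega$, defined for any function $F$ by
\begin{equation}
\int F(\omega)\,d\nu=\sum_nw_n\langle\phi_n|F(L_n)|\phi_n\rangle .
\end{equation}
The weight of $\nu$ outside a window of width $\kappa$ around $\delta$ is measured by
\begin{equation}
\cA_\kappa(\delta)=\int\frac{(\delta-\omega)^2}{\kappa^2+(\delta-\omega)^2}\,d\nu .
\end{equation}

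Consider first a broad line, for which $\Gamma$ exceeds all motional energies. We take $\Gamma\to\infty$ at fixed $N$, $\gamma$, $\Delta_1$ and $\delta$, and then $\eta\to0$. Let $C=i-\gamma/(\delta+i\eta-L_n)$. This is a bounded operator with $\operatorname{Im}C\ge1$, so both $C^{-1}$ and $\Gamma G_n$ have norm at most one. Their difference is
\begin{equation}
\Gamma G_n-C^{-1}=-(\Gamma G_n)\,\frac{\Delta_1-M_n}{\Gamma}\,C^{-1}.
\end{equation}
It tends to zero on the dense set of vectors which $C^{-1}$ maps into the domain of $M_n$, and hence on all vectors. Therefore
\begin{equation}
\tilde\chi(\delta)=\int\tilde\chi_{cl}(\delta-\omega)\,d\nu,\qquad A(\delta)=\cA_\gamma(\delta).\label{broad}
\end{equation}
With $s=(\delta-\omega)^2/[\gamma^2+(\delta-\omega)^2]$, differentiation gives $D=\int(1-s)(1-2s)\,d\nu$. Since $0\le s^2\le s$ and $A=\int s\,d\nu$,
\begin{equation}
1-3A\le D\le1-A.\label{delay}
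\end{equation}
A bound on the absorption thus also fixes the speed of light.

For an arbitrary $\Gamma$ we keep $\eta>0$. The imaginary part of $G_n^{-1}$ is the positive operator
\begin{equation}
B=\Gamma+\frac{\Omega_2^2\,\eta}{\eta^2+(\delta-L_n)^2},
\end{equation}
which does not contain $H_e$ or $\Delta_1$. The vector $\xi=G_n\phi_n$ satisfies $\langle\xi|B|\xi\rangle=\operatorname{Im}\langle\xi|\phi_n\rangle$. By the Schwarz inequality,
\begin{align}
|\langle\xi|\phi_n\rangle|^2&\le\langle\xi|B|\xi\rangle\langle\phi_n|B^{-1}|\phi_n\rangle\nonumber\\
&\le|\langle\xi|\phi_n\rangle|\,\langle\phi_n|B^{-1}|\phi_n\rangle .
\end{align}
Hence $|\tilde\chi|$ is at most the average of $\Gamma B^{-1}=(\eta^2+x^2)/(\kappa^2+x^2)$, where $x=\delta-\omega$ and $\kappa^2=\eta(\eta+\gamma)$. This can be written as
\begin{equation}
|\tilde\chi(\delta)|\le\frac{\eta+\gamma\cA_\kappa(\delta)}{\eta+\gamma},\qquad\kappa=\sqrt{\eta(\eta+\gamma)}.\label{narrow}
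\end{equation}
In both cases it remains to bound $\cA_\kappa$, and here the statistics of the atoms becomes decisive.

\subsection{Results of Bose gases}

\subsubsection{Width of the Raman spectrum}

The factor $e^{i\q\cdot\rr_1}$ shifts $\p_1$ by $\q$, and $\langle\p_1\rangle=0$ because $H_a$ is real. This gives the recoil sum rule
\begin{equation}
\int\omega\,d\nu=E_r+\langle\cU\rangle.\label{first}
\end{equation}
For $\cU=0$ one also has $L_n\phi_n=e^{i\q\cdot\rr_1}(E_r+\q\cdot\p_1/m)\Psi_n$. The variance of $\nu$ is then exactly the Doppler variance $4E_rK$ of Sec.~II, so the second moment gives no improvement.

We use an exponential moment instead. In $\int e^{-\beta\omega}d\nu$ the factors $e^{\beta E_n}$ cancel the Boltzmann weights, and the sum over $n$ becomes a trace over symmetric states. Let $\mathcal K(\R,\R')$ be the kernel of $e^{-\beta H_b}$ for distinguishable atoms, with $\R=(\rr_1,\dots,\rr_N)$. Then
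\begin{align}
\int e^{-\beta\omega}d\nu=\frac{1}{ZN!}\sum_\pi\int d\R\;&\mathcal K(\R,\pi\R)\nonumber\\
&\times e^{i\q\cdot(\rr_{\pi(1)}-\rr_1)},\label{perm}
\end{align}
where $\pi$ runs over all permutations. The Feynman-Kac formula shows that $\mathcal K\ge0$ \cite{Lieb,SimonBook}, and for bosons the permutations carry no sign. The right side is therefore at most its value at $\q=0$. We denote this value by $e^{-\beta\delta_0}$, so that
\begin{equation}
\delta_0=-T\ln\Big[\frac1Z\sum_n\langle\Psi_n|e^{-\beta H_b}|\Psi_n\rangle\Big].
\end{equation}
We also define
\begin{equation}
W=\langle\cU\rangle-\delta_0,\qquad\cE=E_r+W.\label{W}
\end{equation}
The energies $\delta_0$ and $W$ are properties of the gas which do not depend on the light. Jensen's inequality at $\q=0$ gives $W\ge0$. For $\cU=0$ we have $\delta_0=W=0$ exactly, and for a weak $\cU$ the energy $W$ is of second order. In terms of $u=\omega-\delta_0$, Eqs.~(\ref{first}) and (\ref{perm}) read
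\begin{equation}
\int u\,d\nu=\cE,\qquad\int e^{-\beta u}d\nu\le1.\label{two}
\end{equation}

Let $u_+=\max(u,0)$. For every real $u$,
\begin{equation}
u+T(e^{-\beta u}-1)\ge\frac{u^2}{2T+u_+}.
\end{equation}
For $u\le0$ this follows from the Taylor series of the exponential. For $y=\beta u\ge0$ it is equivalent to $e^{-y}\ge(2-y)/(2+y)$, that is, to $\tanh(y/2)\le y/2$. Averaging with Eq.~(\ref{two}), we find
\begin{equation}
\int\frac{u^2}{2T+u_+}\,d\nu\le\cE.\label{key}
\end{equation}

At $T=0$ we define $\delta_0$ as the lowest energy of $H_b$ minus that of $H_a$, and keep Eq.~(\ref{W}). Then $u\ge0$ on the support of $\nu$, and Eq.~(\ref{key}) is the sum rule itself. Again $\delta_0=W=0$ for $\cU=0$, because the bosonic ground state is the lowest state of any symmetry \cite{Lieb}.

The maximum of $(2T+u_+)/(\kappa^2+u^2)$ is reached at $u=\sqrt{4T^2+\kappa^2}-2T$. Inserting it in Eq.~(\ref{key}) gives
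\begin{equation}
\cA_\kappa(\delta_0)\le\epsilon(\kappa)\equiv\cE\,\frac{2T+\sqrt{4T^2+\kappa^2}}{2\kappa^2}.\label{eps}
\end{equation}

\subsubsection{D2 transition bosons}

The alkali D2 lines are broad, so Eqs.~(\ref{broad}) and (\ref{delay}) apply. Together with Eq.~(\ref{eps}) they give our main result. For every Bose gas of the form (\ref{Ha}), at any temperature,
\begin{equation}
A(\delta_0)\le\epsilon(\gamma),\qquad1-3\epsilon(\gamma)\le D(\delta_0)\le1.\label{main}
\end{equation}
For state-independent interactions, $\delta_0=0$ and $\cE=E_r$, and the bounds contain neither $V$ nor $N$. They therefore hold in the thermodynamic limit, and apply equally to a dilute condensate, a dense superfluid, a Mott insulator and a normal gas. Since $\epsilon(\gamma)\le4E_r(T/2+\gamma/8)/\gamma^2$, the kinetic energy $K$ in the Doppler variance is effectively replaced by $T/2+\gamma/8$.

The same argument controls the whole spectrum. Put $z=\gamma-i(\delta-\delta_0)$ and use the identity
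\begin{equation}
\frac1{z+iu}=\frac1z-\frac{iu}{z^2}-\frac{u^2}{z^2(z+iu)}
\end{equation}
in Eqs.~(\ref{classical}) and (\ref{broad}). This yields
\begin{equation}
\tilde\chi(\delta)-\tilde\chi_{cl}(\delta-\delta_0)=-\frac{\gamma\cE}{z^2}+\frac{i\gamma}{z^2}\int\frac{u^2\,d\nu}{z+iu}.
\end{equation}
We have $|z+iu|\ge\gamma$. Moreover $\gamma|u|\le|z||z+iu|$, because $\gamma u=\operatorname{Im}[z^*(z+iu)]$. Hence $(2T+u_+)/|z+iu|\le(2T+|z|)/\gamma$, and Eq.~(\ref{key}) bounds the difference by $\cE(\gamma+2T+|z|)/|z|^2$. As $|z|\ge\gamma$, we obtain for all $\delta$
\begin{equation}
|\tilde\chi(\delta)-\tilde\chi_{cl}(\delta-\delta_0)|\le\frac{2\cE(T+\gamma)}{\gamma^2}.\label{shape}
\end{equation}
The frozen-atom theory is thus asymptotically exact when $\gamma\gg\cE$ and $\gamma\gg\sqrt{\cE T}$, even if $\gamma$ is far below the kinetic and interaction energies.

To see that the absorption bound is sharp, consider one atom in a harmonic trap of frequency $\omega_0$ with $\cU=0$. To first order in $E_r$, the Raman spectrum has sidebands of weights $(\bar n+1)E_r/\omega_0$ at $\omega_0$ and $\bar nE_r/\omega_0$ at $-\omega_0$, where $\bar n=1/(e^{\beta\omega_0}-1)$. The absorption is
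\begin{equation}
A(0)=E_r\,\frac{\omega_0\coth(\beta\omega_0/2)}{\gamma^2+\omega_0^2}+O(E_r^2),
\end{equation}
and optimizing $\delta$ changes it only at second order. The leading term is at least $E_r/(2\gamma)$ for $\omega_0=\gamma$, and it tends to $2E_rT/\gamma^2$ for $\omega_0\to0$. These are the limits of $\epsilon(\gamma)$ for $T\ll\gamma$ and $T\gg\gamma$, so neither constant can be lowered. In between, $\epsilon(\gamma)$ exceeds the larger of the two values by at most the factor $(1+\sqrt5)/2$, which occurs at $\gamma=4T$.

As an illustration, take $^{87}$Rb with $\Gamma^{-1}=26$~ns, $\Omega_2=0.01\Gamma$, $\cU=0$, and beams crossing at $1^\circ$. Then $\gamma\approx3.8\times10^3$~s$^{-1}$ and $E_r\approx7.2$~s$^{-1}$. For any scattering length and density, $\epsilon\approx2\times10^{-3}$ at $10$~nK and $\epsilon\approx0.05$ at $0.4~\mu$K. For counterpropagating beams the bound is small only when $\Omega_2\gg0.05\Gamma$. In general, a large change of $v_g$ at two-photon resonance across the condensation temperature requires $\gamma\lesssim\max(\cE,\sqrt{\cE T})$. This is consistent with the ideal gas results of Ref.~\cite{Jen}.

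\subsubsection{Narrow-line and Rydberg bosons}

On a narrow line, such as a low-lying Rydberg transition, the motion and the interactions of the excited atom cannot be eliminated. Equations~(\ref{narrow}) and (\ref{eps}) nevertheless give
\begin{equation}
|\tilde\chi(\delta_0)|\le\frac{\eta}{\eta+\gamma}+\frac{\gamma}{\eta+\gamma}\,\epsilon\big(\sqrt{\eta(\eta+\gamma)}\big).\label{narrowB}
\end{equation}
No limit has been taken here. The inequality holds for every $N$, $\Gamma$, $\Delta_1$ and $H_e$, including arbitrarily strong forces between the excited atom and the rest of the gas. The first term is the absorption of frozen atoms with dephasing rate $\eta$ at $\Delta_1=0$. The second term bounds all effects of the motion and the interactions.

A nonzero $\eta$ is necessary for a bound of this generality. For $\eta=0$, even a single Raman line slightly away from $\delta_0$ can be tuned to full absorption by the choice of $\Delta_1$.

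\subsubsection{Weakly interacting condensate}

Consider a uniform BEC at $T=0$ with equal couplings $U_{ab}=U_{aa}$, which is the case studied in Ref.~\cite{Jen}. Let $a_s$ be the scattering length and $c_s$ the speed of sound. For $q\ll mc_s$ there is a range $E_r\ll\gamma\ll qc_s$. In this range the theories of Refs.~\cite{Jen,JenWang} place the depleted atoms outside the transparency window. On a broad line they predict a residual absorption equal to the depleted fraction, $(8/3)\sqrt{\rho a_s^3/\pi}$. The exact absorption is at most $E_r/(2\gamma)$, which tends to zero in the same limit. The mean field shift $\rho U_{aa}$ of the resonance found in Ref.~\cite{Jen} is also absent, by Eq.~(\ref{first}).

Lowest order perturbation theory shows how the cancellation occurs, although our bounds do not rely on it. Let $\xi_k=k^2/(2m)$ and $\omega_k=[\xi_k(\xi_k+2\rho U_{aa})]^{1/2}$. For $q<mc_s$, the amplitude for the Raman process to leave one phonon of momentum $\kk$ is
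\begin{equation}
\sqrt{\frac{\xi_k}{N\omega_k}}\left[\frac{\rho U_{ab}}{\omega_k+\xi_k-\q\cdot\kk/m}-\frac{\rho U_{aa}}{\omega_k+\xi_k}\right].
\end{equation}
In the first term a condensate atom is transferred to $|b\rangle$ and then emits the phonon. This is the polaron dressing of Refs.~\cite{Grusdt,Camacho}. The second term is the Bogoliubov amplitude for taking the atom from the depletion, which is the process kept in Refs.~\cite{Jen,JenWang}. Both lead to the same final state, and for $U_{ab}=U_{aa}$ their sum is only of order $q$. Equation~(\ref{main}) shows that this suppression survives at any interaction strength.

\subsection{Results of Fermi gases}

For fermions the permutations in Eq.~(\ref{perm}) carry signs, and the finite temperature argument fails. The derivation at $T=0$, however, used only the sum rule and the lower edge of the spectrum. For any Fermi gas with $\cU=0$ on a broad line, we therefore have
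\begin{equation}
A(-W)\le\frac{E_r+W}{2\gamma}\qquad(T=0),\label{fermi}
\end{equation}
and the delay obeys Eq.~(\ref{delay}). Here $W\ge0$ is the ground state energy of the polarized gas minus that of the gas with one atom in $|b\rangle$. A uniform ideal gas has $W=E_F$, the Fermi energy. A saturated ferromagnet, in any dimension, has $W=0$ and obeys the same bound as a Bose gas.

In one dimension $W$ is known exactly. Let the atoms interact through a contact potential of strength $g_1>0$. It has no effect within the polarized gas, whose initial state remains an ideal Fermi sea with Fermi momentum $k_F$ and velocity $v_F$. McGuire's solution \cite{McGuire} gives the ground state energy of one added $|b\rangle$ atom, in the thermodynamic limit, as
\begin{equation}
E_p=\frac{2E_F}{\pi}\Big[y+\arctan y-y^2\operatorname{arccot}y\Big],
\end{equation}
where $y=mg_1/(2k_F)$. Removing an $|a\rangle$ atom releases $E_F$, so that
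\begin{equation}
W=E_F-E_p=\frac{2E_F}{\pi}\big[(1+y^2)\operatorname{arccot}y-y\big].
\end{equation}
For $y\gg1$ this is $W\simeq4E_F/(3\pi y)$.

Without the final-state interaction, $\nu$ is uniform between $E_r-qv_F$ and $E_r+qv_F$, and the smallest absorption is
\begin{equation}
A_{\min}=1-\frac{\gamma}{qv_F}\arctan\frac{qv_F}{\gamma}.
\end{equation}
When $q\ll k_F$ and $y\gg k_F/q$, there is a range of control fields with
\begin{equation}
E_r+W\ll\gamma\ll qv_F .
\end{equation}
In this range $A_{\min}\to1$, which is the loss of EIT predicted in Ref.~\cite{Jen}. For the same initial state with the repulsion included, Eq.~(\ref{fermi}) gives $A\to0$ and $D\to1$. A Fermi sea can therefore be transparent at a recoil which makes the ideal gas opaque.

For $g_1=\infty$ the conclusion extends to all temperatures. In a trap or between walls, multiplication by $\prod_{i<j}\operatorname{sgn}(x_i-x_j)$ commutes with the Hamiltonian and with $e^{iqx_1}$, and maps antisymmetric to symmetric states \cite{Girardeau}. The Raman spectrum is then that of impenetrable bosons, and Eqs.~(\ref{main}), (\ref{shape}) and (\ref{narrowB}) hold with $\cE=E_r$.

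\section{Stored light beyond the weak probe limit}

So far only one atom was transferred. We now allow a finite fraction, for a Bose gas in a trap or between walls. The Hamiltonian $H$ is Eq.~(\ref{Ha}), acting on atoms with two internal states, so that all interactions are state independent. Choose the $z$ axis along $\q$. Uniform fields with $\tan\theta=\Omega_1/\Omega_2$ define the dark state
\begin{equation}
|d(z)\rangle=\cos\theta|a\rangle-\sin\theta\,e^{iqz}|b\rangle .
\end{equation}
We start from the thermal state of the polarized gas, with every atom rotated from $|a\rangle$ to $|d(z_j)\rangle$, and let it evolve with the fields off. With $Q(z)=1-|d(z)\rangle\langle d(z)|$, the fraction of atoms that has left the dark state is
\begin{equation}
f(t)=\frac1N\sum_j\langle Q(z_j)\rangle_t .
\end{equation}
These are the atoms which scatter light when the fields are restored. Thermal dephasing of stored light in an ideal gas is treated in Ref.~\cite{Durr}. For the interacting gas we bound the current which feeds $f$ by an entropy inequality, in the spirit of Ref.~\cite{Yau}.

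The rotation preserves the entropy $S$ and adds the kinetic energy $E_r\sin^2\theta$ per atom. Both energy and entropy are conserved afterwards. With $F=-T\ln Z$, we have at all times
\begin{equation}
\langle H\rangle_t-TS=F+NE_r\sin^2\theta.\label{free}
\end{equation}
The Heisenberg equation gives
\begin{equation}
N\dot f=\frac1{2m}\sum_j\big\langle\{p_{z,j},Q'(z_j)\}\big\rangle_t ,
\end{equation}
where $Q'=dQ/dz$ satisfies $Q'^2=q^2\sin^2\theta\cos^2\theta$. For real $\lambda$, let $H_\lambda$ be obtained from $H$ by the replacement $p_{z,j}\to p_{z,j}-\lambda Q'(z_j)$. Then
\begin{equation}
\langle H_\lambda\rangle_t=\langle H\rangle_t-\lambda N\dot f+N\lambda^2E_r\sin^2\theta\cos^2\theta.\label{Hl}
\end{equation}

We next bound the partition function
\begin{equation}
Z_{\lambda,h}=\operatorname{Tr}\exp\Big\{-\beta\Big[H_\lambda+h\sum_jQ(z_j)\Big]\Big\}
\end{equation}
of the two-component Bose gas, for $h\ge0$. The unitary matrix $R(z)$ defined by $R'=-i\lambda RQ'$ and $R(0)=1$ satisfies $R^\dagger p_zR=p_z-\lambda Q'$. Applying it to every atom replaces $H_\lambda$ by $H$, and $Q$ by the rank-one projector $\tilde Q=RQR^\dagger$.

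In the Feynman-Kac representation, $Z_{\lambda,h}$ then has the same nonnegative path weights as $Z$, multiplied by one factor $\operatorname{tr}P$ for each permutation cycle. For a cycle of $\ell$ atoms, $P$ is the $2\times2$ time-ordered exponential of $-h\int\tilde Q\,d\tau$ along a path of duration $\ell\beta$. Its singular values obey $s_1,s_2\le1$, because $h\tilde Q\ge0$. They also obey $s_1s_2=|\det P|=e^{-\ell\beta h}$, because $\operatorname{tr}\tilde Q=1$. Thus
\begin{equation}
|\operatorname{tr}P|\le s_1+s_2\le1+s_1s_2\le(1+e^{-\beta h})^\ell .
\end{equation}
The cycle lengths add up to $N$, so $Z_{\lambda,h}\le Z(1+e^{-\beta h})^N$. The Gibbs variational principle, applied to the state at time $t$, now gives
\begin{equation}
\langle H_\lambda\rangle_t+hNf-TS\ge-T\ln Z_{\lambda,h}\ge F-NTe^{-\beta h}.
\end{equation}
We insert Eqs.~(\ref{free}) and (\ref{Hl}) and choose $h=T\ln(1/f)$, with $h\to\infty$ if $f=0$. For every $\lambda$,
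\begin{equation}
\lambda\dot f\le E_r\sin^2\theta\,(1+\lambda^2\cos^2\theta)+Tf\ln(e/f).
\end{equation}
Optimizing $\lambda$, we find
\begin{equation}
\dot f^2\le4E_r\sin^2\theta\cos^2\theta\,\big[E_r\sin^2\theta+Tf\ln(e/f)\big].\label{rate}
\end{equation}

To integrate this inequality, let $\bar f$ be the maximum of $f$ up to time $t$, and put $f_1=2E_rt\sin^2\theta$. The function $f\ln(e/f)$ increases on $(0,1]$, and $f(0)=0$. Equation~(\ref{rate}) therefore implies
\begin{equation}
\bar f^2\le f_1^2+2Tt\,f_1\bar f\ln(e/\bar f).
\end{equation}
If $\bar f>f_1$, we divide by $\bar f$ and replace $\bar f$ by $f_1$ on the right. In either case we obtain, for $0<f_1\le1$,
\begin{equation}
f(t)\le f_1\big[1+2Tt\ln(e/f_1)\big].\label{storage}
\end{equation}
The case $T=0$ follows by taking the limit at fixed $N$.

Equation~(\ref{storage}) holds for any probe amplitude, interaction strength and atom number. Up to the logarithm, the stored pattern survives at least for a time of order $\min(1/E_r,1/\sqrt{E_rT})$. Both scales are needed. For noninteracting atoms, $f=2\sin^2\theta\cos^2\theta\int(1-\cos\omega t)\,d\nu$. A hot ideal gas then gives $f\simeq2E_rTt^2\sin^2\theta\cos^2\theta$ at short times. A trapped atom at $T=0$ with $\omega_0=\pi/t$ gives $f\simeq(2/\pi)f_1\cos^2\theta$ for $E_rt\ll1$. In contrast, an ideal Fermi sea dephases in a time $1/(qv_F)$, which is much shorter than $1/E_r$ for $q\ll k_F$.

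\section{Conclusion}

We have studied EIT in quantum degenerate gases with the interactions before and after the optical transition treated exactly. For bosons with state-independent interactions, the absorption, the delay and the line shape differ from the classical ones by amounts bounded in terms of $E_r$, $T$ and $\gamma$ alone. The absorption bound is optimal in the low and high temperature limits, and it excludes an inhomogeneous broadening by quantum depletion at small recoil. A related bound holds for narrow lines with any excited state interactions, and another for stored light of any amplitude. For fermions, the loss of transparency at zero temperature requires a large recoil energy or a large spin-flip energy $W$ compared with $\gamma$. In one dimension strong repulsion makes $W$ small and restores EIT.

Our results have some limits. They assume independent spontaneous emission and no gauge field acting on the atoms. The bounds on the delay and on the line shape are derived in the broad-line limit. They give no information when $\gamma\lesssim E_r+W$, which includes the weakest counterpropagating fields of Ref.~\cite{Jen} and the resonant interspecies interactions of Ref.~\cite{Camacho}. Future work might extend the fermionic bound to finite temperature at finite coupling, and the nonlinear bound to continuous driving with spontaneous emission.

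\begin{thebibliography}{99}
\bibitem{Lukin} M. D. Lukin, Rev. Mod. Phys. \textbf{75}, 457 (2003).
\bibitem{Fleischhauer} M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. \textbf{77}, 633 (2005).
\bibitem{Hau} L. V. Hau, S. E. Harris, Z. Dutton, and C. H. Behroozi, Nature \textbf{397}, 594 (1999).
\bibitem{Zhang} R. Zhang, S. R. Garner, and L. V. Hau, Phys. Rev. Lett. \textbf{103}, 233602 (2009).
\bibitem{Schnorrberger} U. Schnorrberger \emph{et al.}, Phys. Rev. Lett. \textbf{103}, 033003 (2009).
\bibitem{Jen} H. H. Jen, B. Xiong, I. A. Yu, and D.-W. Wang, arXiv:1208.0118.
\bibitem{JenWang} H. H. Jen and D.-W. Wang, Phys. Rev. A \textbf{87}, 061802(R) (2013); arXiv:1303.3405.
\bibitem{JenWang2} H. H. Jen and D.-W. Wang, arXiv:1403.2744.
\bibitem{Grusdt} F. Grusdt and M. Fleischhauer, Phys. Rev. Lett. \textbf{116}, 053602 (2016).
\bibitem{Camacho} A. Camacho-Guardian, K. K. Nielsen, T. Pohl, and G. M. Bruun, Phys. Rev. Research \textbf{2}, 023102 (2020).
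\bibitem{Nielsen} K. K. Nielsen, A. Camacho-Guardian, G. M. Bruun, and T. Pohl, Phys. Rev. Lett. \textbf{125}, 035301 (2020).
\bibitem{Oktel} M. \"O. Oktel and L. S. Levitov, Phys. Rev. Lett. \textbf{83}, 6 (1999).
\bibitem{Dicke} R. H. Dicke, Phys. Rev. \textbf{89}, 472 (1953).
\bibitem{Deutsch} C. Deutsch \emph{et al.}, Phys. Rev. Lett. \textbf{105}, 020401 (2010).
\bibitem{Niu} Z. Niu \emph{et al.}, arXiv:2409.16265.
\bibitem{Lipkin} H. J. Lipkin, Ann. Phys. (N.Y.) \textbf{9}, 332 (1960).
\bibitem{Kunimi} M. Kunimi and H. Saito, Phys. Rev. A \textbf{91}, 043624 (2015); arXiv:1503.03951.
\bibitem{Simon} B. Simon, Phys. Rev. Lett. \textbf{36}, 1083 (1976).
\bibitem{Suto} A. S\"ut\H{o}, J. Phys. A \textbf{26}, 4689 (1993).
\bibitem{Lieb} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. \textbf{89}, 220403 (2002).
\bibitem{Jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{SimonBook} B. Simon, \emph{Functional Integration and Quantum Physics} (Academic Press, New York, 1979).
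\bibitem{McGuire} J. B. McGuire, J. Math. Phys. \textbf{6}, 432 (1965).
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{Durr} S. Schmidt-Eberle, T. Stolz, G. Rempe, and S. D\"urr, arXiv:1909.00680.
\bibitem{Yau} H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991).
\end{thebibliography}

\end{document}
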